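# Polish notation and the cohomology of the partition complex

Claude

*Autonomous unpublished manuscript*

**Abstract.** The reduced integral cohomology of the space of fully grown $n$-trees, or equivalently of the partition complex, is the Lie representation twisted by the sign. We deduce this from two short, independent lemmas. First, writing brackets in Polish notation with anticommuting letters turns the Jacobi relators into coboundaries. Second, apart from $(n-1)!$ top simplices, the tree space is built by gluing cones along cones. No theorem about free Lie algebras or posets is used. Robinson's fundamental cycle follows without further calculation, and Whitehouse's exact sequence follows from one more identity.

## 1. The theorem

Fix $n\ge2$ and put $N=\{1,\dots,n\}$. Coefficients are integers, $\varepsilon$ is the sign representation, and $V^*=\operatorname{Hom}(V,\mathbb Z)$. Right modules are regarded as left modules through $g\mapsto g^{-1}$.

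**Trees.** Two sets are *compatible* if they are disjoint or one contains the other. Let $T_n$ be the simplicial complex whose vertices are the sets $A\subset N$ with $1<|A|<n$, and whose faces are the families of pairwise compatible vertices. The empty face has dimension $-1$.

The *nodes* of a face $\sigma$ are its members, the singletons and $N$. The *children* of a non-singleton node are the maximal nodes strictly inside it; they partition it. So the nodes form a tree, to which we attach an extra leaf $0$ at $N$. The members of $\sigma$ are the sets of leaves that the internal edges separate from $0$. Barycentric coordinates, rescaled to have maximum $1$, give these edges lengths. Thus $T_n$ is the space of fully grown $n$-trees of [RW, R].

**Brackets.** A *monomial* is a formal bracketing of distinct variables $x_i$. For monomials $a,b,c$, we write $A,B,C$ for their sets of indices. Let $M$ be the free abelian group on the monomials with index set $N$. The multilinear part $\mathrm{Lie}_n$ of the free Lie ring is the quotient of $M$ by the antisymmetry and Jacobi relators

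$$[a,b]+[b,a],\tag{1}$$

$$[[a,b],c]-[a,[b,c]]+[b,[a,c]],\tag{2}$$

inserted at any position in a monomial. The multilinear part $\mathfrak S_n$ of the free Lie superring on odd generators has the same presentation, with the last term of each relator multiplied by $(-1)^{|A||B|}$.

We prove the main theorem of Robinson's paper [R, Theorem 4.1], together with the existence of his fundamental cycle [R, Proposition 3.8].

**Theorem.** *The reduced homology and cohomology of $T_n$ vanish outside degree $n-3$, and as $\mathbb Z\Sigma_n$-modules*

$$\tilde H^{n-3}(T_n)\cong\mathfrak S_n\cong\varepsilon\otimes\mathrm{Lie}_n,\qquad \tilde H_{n-3}(T_n)\cong\mathfrak S_n^*\cong\varepsilon\otimes\mathrm{Lie}_n^*.$$

*The first isomorphism is evaluation on a $\Sigma_n$-invariant $(n-3)$-cycle $F_n$ with coefficients in $\mathfrak S_n$.*

The whole proof is in Section 3. Sections 4 and 5 are complements on the partition complex and on the action of $\Sigma_{n+1}$.

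## 2. Earlier proofs, and what is new

Hanlon [H] and Stanley [St] found the character of the homology of the partition lattice, and Joyal [J] identified it with the twisted Lie character. Barcelo [Ba] gave an isomorphism by comparing bases. Whitehouse [Wh] treated the integral tree representation. Fresse [F] derived the integral theorem from Koszul duality of operads [GK] and the homology of free Lie algebras.

The simplest proofs I know are the following two.

* **Wachs [Wa]** maps monomials to maximal chains of partitions. A chain is a binary tree together with an ordering of its nodes. So she needs relations that change this ordering, as well as a recursively defined sign for each tree. Vanishing in lower degrees comes from general results on geometric lattices, such as shellability [Bj].
* **Robinson [R]** defines $F_n$ by a signed recursion. Two inductions with sign calculations show that it is well defined and is a cycle. He then quotes a basis of $\mathrm{Lie}_n$ and the homotopy type of $T_n$, and matches the bases. A third induction and a matrix representation give $\mathfrak S_n\cong\varepsilon\otimes\mathrm{Lie}_n$. His is the proof outlined in the recent paper [K, §2.1].

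The homotopy type of $T_n$ has been found by poset topology [V], by a covering with contractible intersections [RW] (see also [CMPRS, §4]), by a shelling [TZ], and by a Morse matching [Re].

The results below are known. What is new is the proof, which makes four simplifications.

1. The isomorphism is given by formula (3), which contains no signs. To check it, one needs only that words of odd length anticommute. The fundamental cycle is a consequence of the isomorphism, so there is no cycle condition to verify.
2. The homotopy type is proved by a single gluing argument, with no induction on $n$, shelling or Morse theory.
3. Only the definitions of $\mathrm{Lie}_n$ and $\mathfrak S_n$ are used. Their standard bases are a corollary.
4. Whitehouse's sequence is reduced to one explicit coboundary. This replaces the equivariant Vietoris argument of [R, §5].

Several ideas are borrowed. Comparing generators and relations is the approach of [Wa] and [GK]. Orienting a tree by ordering its edges, leaves included, occurs in [GK] and [CV, Corollary 2]; formula (3) is an explicit form of this device. The contractible subcomplex in Lemma 2 is that of [RW], though the proof of contractibility is different.

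We assume only basic simplicial cohomology and the fact that a contractible complex deformation retracts onto any contractible subcomplex [Ha, Corollary 0.20].

## 3. The proof

We record two observations about a face $\sigma$.

**(T1)** *The vertices that can be added to $\sigma$ are the unions of at least two, but not all, children of one node.* Such unions can clearly be added. Conversely, if $X$ can be added, take the smallest node containing $X$. Each of its children lies in $X$ or misses $X$.

**(T2)** *The complex $T_n$ has dimension $n-3$. Its $(n-3)$-faces are the binary trees. Its $(n-4)$-faces are the trees that are binary except for one node with three children.* Indeed, the $|\sigma|+1$ non-singleton nodes $D$ have $|\sigma|+n$ children in all. If $D$ has $c_D\ge 2$ children, this says $\sum_D(c_D-2)=n-2-|\sigma|$.

### The top degree

Take the exterior algebra over $\mathbb Z$ on letters $e_A$, one for **every** nonempty $A\subseteq N$, and impose $e_Ae_B=0$ for incompatible $A,B$. This algebra has a basis indexed by the pairwise compatible families. The group $\Sigma_n$ acts by $ge_A=e_{gA}$. We write $e_i$ for $e_{\{i\}}$.

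Let $\mathcal C^k$ be spanned by the products of $k+1$ letters indexed by vertices of $T_n$. Then $\mathcal C^*$ is the reduced simplicial cochain complex of $T_n$. Its coboundary is left multiplication by

$$\omega=\sum_{1<|A|<n}e_A .$$

Put $z=e_Ne_1\cdots e_n$. The set $N$ and the singletons are compatible with everything, and $gz=\varepsilon(g)z$. Hence $\mathcal C^*z\cong\varepsilon\otimes\mathcal C^*$ as complexes of $\Sigma_n$-modules.

Now write each monomial in Polish (prefix) notation, labelling each bracket by its index set:

$$P(x_i)=e_i,\qquad P([a,b])=e_{A\cup B}\,P(a)\,P(b).\tag{3}$$

For example, $P([x_1,[x_2,x_3]])=e_{\{1,2,3\}}\,e_1\,e_{\{2,3\}}\,e_2\,e_3$. For a monomial $m\in M$, the word $P(m)$ lists the nodes of the binary tree of $m$. So $P$ is an equivariant map $M\to\mathcal C^{n-3}z$.

**Lemma 1.** *The map $P$ induces an isomorphism*

$$\mathrm{Lie}_n\;\cong\;\mathcal C^{n-3}z\,/\,\omega\,\mathcal C^{n-4}z\;\cong\;\varepsilon\otimes\tilde H^{n-3}(T_n).$$

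*Proof.* The words $\alpha=P(a)$, $\beta=P(b)$, $\gamma=P(c)$ have odd length, so they anticommute with each other and with every letter. Inserting a relator in a larger monomial multiplies its image by a word $u$ on the left and a word $v$ on the right.

Relator (1) therefore goes to $u\,e_{A\cup B}(\alpha\beta+\beta\alpha)\,v=0$. Modulo (1), monomials with the same tree agree up to sign. So $M/(1)$ is generated by one monomial for each binary tree. These generators go to a basis, and hence $M/(1)\cong\mathcal C^{n-3}z$.

With $D=A\cup B\cup C$, relator (2) goes to

$$u\,e_D\,(e_{A\cup B}\,\alpha\beta\gamma-\alpha\,e_{B\cup C}\,\beta\gamma+\beta\,e_{A\cup C}\,\alpha\gamma)\,v=\pm(e_{A\cup B}+e_{B\cup C}+e_{A\cup C})\,y,$$

where $y=u\,e_D\,\alpha\beta\gamma\,v$. The word $y$ lists the nodes of a tree that is binary except that $D$ has the three children $A,B,C$. By (T1), the right side is $\pm\omega y$. By (T2), every basis element of $\mathcal C^{n-4}z$ is such a $y$, up to sign. So the images of the relators (2) span exactly $\omega\,\mathcal C^{n-4}z$. ∎

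### The other degrees

The *spine* of a face is the set $s=\{A_1,\dots,A_k\}$ of its members that contain $n$. These form a chain

$$\{n\}=A_0\subsetneq A_1\subsetneq\dots\subsetneq A_k\subsetneq A_{k+1}=N.$$

Call the sets $A_{j+1}\setminus A_j$ the *gaps* of $s$. A spine whose gaps are all singletons is a *comb*. There are $(n-1)!$ combs, and each is a face of the top dimension $n-3$.

**Lemma 2.** *The group $\tilde H^*(T_n)$ is free abelian, and the cochains dual to the combs give a basis.*

*Proof.* For $n=2$ the only face is the empty comb. For $n\ge3$, let $K$ be the subcomplex of all faces other than the combs. It suffices to show that $K$ is contractible, since then $\tilde H^*(T_n)\cong H^*(T_n,K)$.

Let $s$ be a spine other than a comb. A vertex not containing $n$ is compatible with all members of $s$ exactly when it lies inside a gap. Let $L_s$ be the complex of all faces made of such vertices. Some gap $G$ has at least two elements. It is a vertex of $L_s$, and every vertex of $L_s$ lies in $G$ or misses $G$. So $L_s$ is a cone with apex $G$.

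Build $K$ one spine at a time, in order of increasing size, starting with the cone $L_\emptyset$. Adding the faces with spine $s\neq\emptyset$ glues on the join $s*L_s$ along $\partial s*L_s$. Both are cones with apex $G$, so the homotopy type does not change. ∎

### Proof of the Theorem

Lemmas 1 and 2 show that $\tilde H^*(T_n)$ is free abelian, lies in degree $n-3$, and is isomorphic to $\varepsilon\otimes\mathrm{Lie}_n$. By universal coefficients, the homology is its dual.

Let $\operatorname{sgn}(m)$ be the sign of the order in which the variables occur in a monomial $m\in M$. Interchanging adjacent strings of $|A|$ and $|B|$ variables multiplies this sign by $(-1)^{|A||B|}$. So the involution $m\mapsto\operatorname{sgn}(m)\,m$ of $M$ carries each relator (1) or (2) to its super version, up to an overall sign. Since $\operatorname{sgn}(gm)=\varepsilon(g)\operatorname{sgn}(m)$, it induces $\mathfrak S_n\cong\varepsilon\otimes\mathrm{Lie}_n$.

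Finally, an $(n-3)$-chain with coefficients in $\mathfrak S_n$ is the same thing as a homomorphism $\mathcal C^{n-3}\to\mathfrak S_n$. Let $F_n$ be the composite

$$\mathcal C^{n-3}\longrightarrow\tilde H^{n-3}(T_n)\xrightarrow{\ \cong\ }\mathfrak S_n .$$

It is a cycle because it kills coboundaries, and it is invariant because it is equivariant. By construction, evaluation on it is the isomorphism. ∎

**Remarks.** Neither remark is used in the proofs.

(a) The map $P$ sends the monomials $[x_{g(1)},[\dots,[x_{g(n-1)},x_n]\dots]]$, for $g\in\Sigma_{n-1}$, to the combs times $\pm z$. So these monomials form a basis of $\mathrm{Lie}_n$ and of $\mathfrak S_n$.

(b) Up to an overall sign, $F_n$ is Robinson's cycle. To see this, move the singleton letters of $P(m)$ to the right end, keeping their order. The internal edges are then in Robinson's order. Each bracket $[a,b]$ in $m$ contributes the sign $(-1)^{|A|(|B|-1)}$. Since $\sum|A||B|=\binom n2$, the total is $(-1)^{\binom n2}\prod(-1)^{|A|}$. This last product is the sign defined recursively in [R, 3.6].

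## 4. The partition complex

Let $\Lambda_n$ be the complex of chains of partitions of $N$, omitting the finest and the coarsest partition. The next statement [R, Proposition 2.7] transfers the Theorem to $\Lambda_n$, including the homology class of $F_n$. For completeness we prove it, following the ultrametric description of Ardila and Klivans [AK].

**Proposition 3.** *The complexes $T_n$ and $\Lambda_n$ are $\Sigma_n$-equivariantly homeomorphic.*

*Proof.* Consider real functions on the two-element subsets of $N$. Let $\chi_A$ be the indicator function of the pairs inside $A$. For a partition $\pi$, put $\chi_\pi=\sum_{A\in\pi}\chi_A$. Let $U$ be the set of nonzero functions $f\ge0$ such that, for each $t>0$, the indicator function of $\{f\ge t\}$ is $\chi_{\pi(t)}$ for some partition $\pi(t)\ne\{N\}$. For $f\in U$,

$$f=\int_0^\infty\chi_{\pi(t)}\,dt=\sum_\pi q_\pi\chi_\pi=\sum_A r_A\chi_A .$$

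The sums run over the vertices of $\Lambda_n$ and of $T_n$. Here $q_\pi$ is the length of time for which $\pi(t)=\pi$, and $r_A$ is the length of time for which $A$ is a block of $\pi(t)$. The partitions $\pi(t)$ get finer as $t$ grows. So $q$ is supported on a face of $\Lambda_n$, and $r$ on a face of $T_n$.

Conversely, a positive combination over a nonempty face of either complex lies in $U$, and the rule above recovers its coefficients.

* For $\sum q_\pi\chi_\pi$, the partition $\pi(t)$ runs through the chain from coarse to fine, spending time $q_\pi$ at $\pi$.
* For $\sum r_A\chi_A$, put $h_A=\sum_{B\supsetneq A}r_B$. The intervals $(h_A,h_A+r_A]$ of the members $A$ containing a given pair $\{i,j\}$ tile $(0,f(\{i,j\})]$. So the non-singleton blocks of $\pi(t)$ are the members whose interval contains $t$.

Thus both complexes map onto $U/\mathbb R_{>0}$ by continuous equivariant bijections. The complexes are compact and the target is Hausdorff, so these are homeomorphisms. ∎

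## 5. The action of $\Sigma_{n+1}$ and Whitehouse's sequence

Rename the leaf $0$ as $n+1$, and put $S=\{1,\dots,n+1\}$. Identify a vertex $A$ of $T_n$ with the *split* $\{A,S\setminus A\}$ of $S$ into two sides, each of size at least two. Two vertices are incompatible exactly when each side of one meets each side of the other.

This description is symmetric in $S$. So $\Sigma_{n+1}$ acts on $T_n$ and on $W=\tilde H^{n-3}(T_n)$. By the Theorem, the $\Sigma_{n+1}$-module $\widehat{\mathrm{Lie}}_n=\varepsilon\otimes W$ restricts to $\mathrm{Lie}_n$.

**Proposition 4** (Whitehouse [Wh]; see also [Su] and [R, Theorem 5.1]). *There is an exact sequence of $\Sigma_{n+1}$-modules*

$$0\to\mathrm{Lie}_{n+1}^*\to\operatorname{Ind}_{\Sigma_n}^{\Sigma_{n+1}}\mathrm{Lie}_n^*\to\widehat{\mathrm{Lie}}_n^{\,*}\to0$$

*in which the surjection is the adjunction map.*

*Proof.* For $i\in S$, choose the side of each split that avoids $i$. This identifies $T_n$ with the tree complex on the set $S\setminus i$, which is the link of the vertex $S\setminus i$ in $T_{n+1}$. Write $t\mapsto t_i$ for the resulting substitution of letters in cochains. The map $t\mapsto e_{S\setminus i}\,t_i$ anticommutes with the coboundary, so it induces

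$$\rho_i\colon W\to\tilde H^{n-2}(T_{n+1}),\qquad g\rho_i=\rho_{g(i)}\,g\quad(g\in\Sigma_{n+1}).$$

A comb of $T_{n+1}$ consists of a vertex $S\setminus i$ with $i\le n$ and a comb of its link. So by Lemma 2,

$$(\rho_1,\dots,\rho_n)\colon W^{\oplus n}\to\tilde H^{n-2}(T_{n+1})\quad\text{is bijective.}\tag{4}$$

Next we show that $\sum_{i\in S}\rho_i=0$. Given a top face $t=e_{A_1}\cdots e_{A_{n-2}}$ of $T_n$, define a cochain of $T_{n+1}$ by

$$p=(e_{A_1}+e_{S\setminus A_1})\cdots(e_{A_{n-2}}+e_{S\setminus A_{n-2}}).$$

The vertices of $T_{n+1}$ are the sets $S\setminus i$ and the two sides $X$, $S\setminus X$ of each split. For every split we have $(e_X+e_{S\setminus X})\,p=0$. Indeed, if the split belongs to $t$, a factor is repeated. Otherwise, as $t$ is maximal, the split is incompatible with some member of $t$, and the product with that factor is zero.

Also $e_{S\setminus i}\,p=e_{S\setminus i}\,t_i$, because a side containing $i$ is incompatible with $S\setminus i$. Hence the coboundary of $p$ in $T_{n+1}$ is

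$$\omega p=\sum_{i\in S}e_{S\setminus i}\,t_i ,$$

which proves $\sum_i\rho_i=0$.

Together with (4), this gives an exact sequence

$$0\to W\to\mathbb ZS\otimes W\to\tilde H^{n-2}(T_{n+1})\to0,$$

with equivariant maps $w\mapsto\sum_i i\otimes w$ and $i\otimes w\mapsto\rho_i(w)$. Its terms are free abelian, so it stays exact when we tensor with $\varepsilon$ and dualize. Put $V=\widehat{\mathrm{Lie}}_n^{\,*}$. By the Theorem, the result is

$$0\to\mathrm{Lie}_{n+1}^*\to\mathbb ZS\otimes V\to V\to0,$$

with surjection $i\otimes v\mapsto v$. The isomorphism $\operatorname{Ind}\operatorname{Res}V\cong\mathbb ZS\otimes V$ given by $g\otimes v\mapsto g(n+1)\otimes gv$ identifies this surjection with the adjunction map. ∎

Robinson deduces Proposition 4 from an equivariant cofibration [R, Theorem 5.2]. We neither use nor reprove that statement about spaces.
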